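# Chaos and non-integrability in a class of Hamiltonian Lotka–Volterra systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of Hamiltonian Lotka–Volterra systems, known to be Liouville integrable for special parameters, is studied in the region where the energy levels are compact. We prove the conjecture of Christodoulidi, Hone and Kouloukas that the four-dimensional system is chaotic throughout this region: every sufficiently high energy level contains a horseshoe. For positive interaction coefficients this yields a necessary and sufficient condition for real-analytic Liouville integrability, valid off four hyperplanes. In every higher even dimension we prove positive topological entropy for open sets of parameters.

## 1 Introduction

The predator–prey equations of Lotka and Volterra have only periodic motions, but their conservative generalizations range from superintegrable to chaotic. This paper concerns the family

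$$\dot x_i=x_i\Big(\sum_{j>i}a_jx_j-\sum_{j<i}a_jx_j+r_i\Big),\qquad x_i>0,\quad i=1,\dots,n. \tag{1}$$

For even $n$ it has the Hamiltonian $H=\sum(a_ix_i+k_i\log x_i)$, where $k$ depends linearly on $r$. The case $r=0$ is superintegrable [1, 2]. Christodoulidi, Hone and Kouloukas [3] gave sufficient conditions for Liouville integrability with $r\ne0$, and van der Kamp, McLaren and Quispel [4] found further families. For $n=4$ and $a_i>0$, the known cases fill six planes in the space of $k$ [5]. The remaining parameters were explored numerically in [3, 5], and it was conjectured in [3] that the four-dimensional system is chaotic when $a_i>0$, $k_i<0$, and when $a_i<0$, $k_i>0$.

We prove this conjecture for all such parameters (Theorem 5.2). It follows that, for $n=4$, $a_i>0$ and $k_1k_2k_3k_4\neq0$, the system has a second real-analytic integral if and only if some $k_i$ is positive (Corollary 5.3). We also prove chaos in every even dimension $n\ge6$, on open sets of parameters that include $k=(-1,\dots,-1)$.

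High-energy chaos in other conservative systems of this kind was established by Duarte, Fernandes and Oliva [6] and by Alishah, Duarte and Peixe [7], whose piecewise linear limit appears in our appendix. Combining a strong twist with a map that does not preserve circles is an idea found in the anti-integrable limit [8] and in the work of van Strien and Sparrow [9]. Our treatment of neutral directions resembles the blenders of [10]. The main new ingredient is that the scattering of one predator–prey oscillation into another is nontrivial for all admissible parameters.

Section 2 fixes the notation, and Section 3 studies this scattering. Section 4 derives a criterion for positive entropy, which is applied in Section 5. Two exceptional hyperplanes of parameters are treated in the appendix.

## 2 Hamiltonian formalism

Throughout, $n$ is even. Replacing $(a,k)$ by $(-a,-k)$ reverses time, so we take $a_i>0$ and rescale to $a_i=1$. Let $P_{ij}=\operatorname{sgn}(j-i)$, which is an invertible matrix, and put $u_i=\log x_i$ and $q=-k$. Then

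$$\dot u=r+Px,\qquad r=-Pq,\qquad \{u_i,u_j\}=P_{ij},\qquad H=\sum_i(x_i-q_iu_i). \tag{2}$$

The flow is complete, because $\frac{d}{dt}\sum x_i=r\cdot x$. The *mirror symmetry* reverses time and the order of the species, and sends $r_i$ to $-r_{n+1-i}$.

The regular side of the dichotomy is an elementary flow-box argument, included for completeness.

**Proposition 2.1.** *If some $k_i\ge0$, there is no nonempty compact invariant set. If some $k_i>0$, the system is Liouville integrable with real-analytic integrals on the positive orthant.*

*Proof.* The function $\phi=(P^{-1}u)_i$ satisfies $\dot\phi=x_i+k_i>0$, which gives the first claim. If $k_i>0$, every orbit crosses $\phi=0$ once, transversally. Complete the conjugate pair $\phi,u_i$ to linear Darboux coordinates $(\phi,u_i,z)$. On $\phi=0$ the functions $(H,z)$ are coordinates, and the symplectic form restricts to the canonical form in $z$. Extended as constants along orbits, the components of $z$ are analytic integrals with canonical brackets. Half of them, together with $H$, form a complete involutive set. ∎

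Until Corollary 5.3 we assume that all $q_i>0$. The regular levels of $H$ are then spheres, and $r_{i+1}-r_i=q_i+q_{i+1}$, so that $r_1<\dots<r_n$, with $r_1<0<r_n$. We write $h_{\rm top}(E)$ for the topological entropy of the flow on $H=E$. The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

## 3 Scattering of predator–prey pairs

A *pair* is a set $S=\{i,j\}$ with $r_i<0<r_j$. In the absence of other species it is a classical predator–prey system, with equilibrium and Hamiltonian

$$\bar x_S=r_je_i-r_ie_j,\qquad h_S=x_i+x_j-r_ju_i+r_iu_j .$$

The *action* $I_S(h)$ is the area enclosed by $h_S=h$ in the $(u_i,u_j)$-plane, and $I_S(h)\asymp h^2$ for large $h$. The period $I_S'(h)$ is analytic and unbounded, so the frequency $\omega_S(h)$ has nonzero derivative outside a discrete set. We use coordinates $(h,\theta)$ with $\dot\theta=\omega_S(h)$. On compact sets, the derivatives of the pair flow grow at most polynomially in time.

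Two pairs with a common predator give, after relabelling, the system

$$\dot u_1=-Q+x_2+x_3,\qquad \dot u_2=\alpha-x_1+x_3,\qquad \dot u_3=\beta-x_1-x_2, \tag{3}$$

where $Q>0$ and $0<\alpha<\beta$. Two pairs with a common prey give its mirror image. Put $\delta=\beta-\alpha$ and $\kappa=Q-\delta$, and assume $\kappa\ne0$. With $\Sigma=x_1+x_2+x_3$, define

$$L=u_1-u_2+u_3,\qquad K=\Sigma+\alpha u_3-\beta u_2,$$
$$h_2=\Sigma-\alpha u_1-Qu_2,\qquad h_3=\Sigma-\beta u_1-Qu_3 .$$

Direct differentiation gives

$$\dot L=-\kappa,\qquad \frac{dK}{dL}=x_1,\qquad \frac{dh_2}{dL}=x_3,\qquad \frac{dh_3}{dL}=-x_2. \tag{4}$$

The flow preserves the area form $du_1\wedge du_2=du_1\wedge du_3$ on the planes of constant $L$.

**Lemma 3.1.** *On $L\le0$ there is a smooth change of variables, acting on each plane of constant $L$ as an area-preserving diffeomorphism, that turns (3) into the pair system $\{1,2\}$ together with $\dot L=-\kappa$. Where $h_2$ is bounded, it differs from the identity by $O(e^{-|L|})$ in every $C^m$ norm. The same holds on $L\ge0$ for the pair $\{1,3\}$ and $h_3$.*

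*Proof.* By (4), $(u_1,u_2)$ stays in a compact set as $L\to-\infty$, and $x_3=e^Lx_2/x_1$. Follow (3) from level $L$ to level $L'<L$, and return by the pair flow. As $L'$ varies, these area-preserving maps are generated by vector fields whose $C^m$ norms on compact sets are bounded by $e^{L'}$ times a polynomial in $L-L'$. Hence they converge as $L'\to-\infty$, with the stated estimate. The limit conjugates the two flows. It is bijective, because both flows are complete and it is $C^1$-close to the identity on any given compact set when $L$ is very negative. The case $L\geq0$ is identical. ∎

Comparing the two changes of variables on $L=0$ defines the *scattering map* from the plane of the incoming pair to that of the outgoing pair. It is an area-preserving diffeomorphism. The energies of the two pairs are $h_2^\infty=\lim_{L\to-\infty}h_2$ and $h_3^\infty=\lim_{L\to+\infty}h_3$.

**Proposition 3.2.** *For every sufficiently large $\rho$, the function $h_3^\infty$ is not constant on the orbits with $h_2^\infty=\rho$.*

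*Proof.* Suppose that $h_3^\infty=\rho'$ on these orbits. Equality of the enclosed areas gives $\rho'\asymp\rho$. Put $\ell=\log\rho$. All constants below depend only on $Q,\alpha,\beta$.

*Step 1: bounds.* Let $y=x_2+x_3$ and $w=u_2-u_3=u_1-L$. Then

$$\dot u_1=y-Q,\qquad \dot w=y-\delta,\qquad \dot y=(\bar r-x_1)y,\qquad \alpha\le\bar r\le\beta .$$

Let $R\geq\rho'$ be the value of $h_3$ at $L=0$. On $L\ge0$ we have $h_3\le R$, so $e^w\le CRe^{-L}$. Since $x_2=(\dot w+\delta)e^w/(1+e^w)$, it follows that $\int_{L\ge0}x_2\,dt=O(\log R)$. By (4), $R\asymp\rho$.

At $L=0$ we also have $h_2=h_3-\kappa u_1=O(\rho)$. By monotonicity, $\min(h_2,h_3)\asymp\rho$ along the whole orbit. Equivalently,

$$\Sigma+|u_1|+|\log y|\asymp\rho . \tag{5}$$

*Step 2: bursts.* Put $Y=2(Q+\beta)$, and call a maximal time interval with $y\ge Y$ a *burst*. During a burst,

$$\dot u_1\ge y/2,\qquad \dot w\ge y/2,\qquad \tfrac{d}{dt}\log(x_1/y)\ge\Sigma/2 .$$

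By (5), a burst is finite, starts with $u_1\le-c\rho$, and ends with $x_1\ge c\rho$. It contains exactly one time $t_*$ with $x_1=y$, and $M=\Sigma(t_*)\asymp\rho$. The same inequalities show that, within a burst, each of the integrals

$$\int_{t\le t_*}x_1\,dt,\qquad \int_{t\ge t_*}y\,dt,\qquad \int_{w\le0}x_2\,dt,\qquad \int_{w\ge0}x_3\,dt \tag{6}$$

is at most 2.

Outside the bursts, (5) gives $|\dot y|\ge\alpha y/2$ whenever $y\ge e^{-c\rho}$. While $y<e^{-c\rho}$ we have $\dot u_1\le-Q/2$, which can last only for a time $O(\rho)$. So the intervals between bursts are finite, and $\int y\,dt=O(1)$ on each.

*Step 3: the effect of one burst.* Put $G=\beta h_2-\alpha h_3$, so that $G=QK-\kappa\Sigma$ identically. Let unprimed values refer to the start of a burst, and primed values to the start of the next.

By (4) and Step 2, $K$ changes by $O(1)$ up to $t_*$. From $t_*$ to the next start, $h_2$ and $h_3$ change by $O(1)$. Therefore

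$$G=QK+O(1),\qquad G'=G-\kappa M+O(1). \tag{7}$$

If $w(t_*)\le0$, then $u_1$ and $u_3$ equal $\ell+O(1)$ at $t_*$, and (6) gives

$$h_3'=h_3+O(1),\qquad M=h_3+(Q+\beta)\ell+O(1). \tag{8}$$

This case requires $K\ge c\rho$, since $K(t_*)\ge M-\delta\log M$.

Suppose instead that $w(t_*)>0$ and that $K$ is large and positive. At the start of a burst, $K=-\alpha w+O(1)$ if $w\ge0$, and $K=-\beta w+O(1)$ if $w\le0$. Thus $w$ starts negative and vanishes at some time $t_0<t_*$. At that time

$$\Sigma(t_0)=K+\delta\log K+O(1),\qquad G(t_0)=G-\kappa\Sigma(t_0)+O(1).$$

By (6), we also have $G(t_0)=\beta h_2'-\alpha h_3+O(1)$. Comparing these, and evaluating $h_2$ at $t_*$, we get

$$h_2'=h_2-\frac{\kappa}{\beta}(K+\delta\log K)+O(1),\qquad M=h_2'+(Q+\alpha)\ell+O(1). \tag{9}$$

*Step 4: a family of orbits.* Let $g\in[\rho^{1/4},\rho^{1/2}]$. On $y=Y$, the function $K$ decreases from $+\infty$ to $-\infty$ as $w$ increases. So $\{y=Y,\ K=g\}$ is a curve parametrized by $u_1$. At $u_1=-g$ we have $h_2^\infty\le h_2=O(g)<\rho$.

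The orbits with $h_2^\infty\le\rho$ meet $L=0$ in a compact set, so $u_1$ is bounded on them by (4). Letting $u_1\to-\infty$ along the curve, we therefore find an orbit with $h_2^\infty=\rho$ and a burst starting at $K=g$. Call this burst *critical*. It obeys (9).

*Step 5: the two ends.* On the side of decreasing $L$, the neighbouring burst starts with $K\le-c\rho$, by (7). Hence $w>0$ during that burst, and $L<0$ at its start. For all smaller $L$ we have

$$\alpha u_3=K+\beta u_2-\Sigma\le-c\rho,\qquad x_3\le e^{L+C\rho}.$$

Together with Step 2, this shows that $\int x_3\,dt=O(1)$ on this side of the critical burst.

Let $\eta$ be the value of $h_2$ on the other side: $\eta=h_2$ if $\kappa>0$, and $\eta=h_2'$ if $\kappa<0$. Then (9) gives

$$\eta=\rho+\frac{|\kappa|}{\beta}(g+\delta\log g)+O(1). \tag{10}$$

By (7) and (9), the values $(h_2,h_3)$ on that side are an invertible affine function of $(\eta,g)$, up to $O(1)$.

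On the side of increasing $L$, the $s$-th burst starts with $K\asymp s\rho$, and so with $L\ge K/\beta-C\rho$. Thus $L\ge\rho$ at the start of burst $s_0$, for some constant $s_0$. Beyond that point $x_2\le C\rho^2e^{-L}$, so $h_3=\rho'+o(1)$.

For the intervening bursts, $\log K=\ell+O(1)$. By (7)–(9), each acts on $(h_2,h_3)$, up to $O(1)$, as one of two invertible affine maps. Their linear parts do not depend on $\rho$. Hence $\rho'=\Psi(\eta,g)+O(1)$, where $\Psi$ is one of boundedly many affine functions, with nonzero linear parts independent of $\rho$.

Substituting (10), and using $\kappa\delta\ne0$, we see that every $g$ satisfies one of boundedly many relations

$$b_1g+b_2\log g=b_3+O(1),\qquad (b_1,b_2)\ne(0,0),$$

in which only $b_3$ depends on $\rho$. Each relation confines $\log g$ to a set of bounded diameter. But $\log g$ ranges over an interval of length $\ell/4$, which is a contradiction for large $\rho$. ∎

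**Corollary 3.3.** *On the incoming circle of any sufficiently large action $I$, the outgoing action takes values both above and below $I$.*

*Proof.* The image of the incoming disc has area $I$ and, for large $I$, contains the outgoing equilibrium. By Proposition 3.2 it differs from the outgoing disc of area $I$. These discs overlap and neither contains the other, so the boundary of the first has points inside and outside the second. ∎

## 4 Cycles and topological entropy

For a pair $S$, put $\lambda_S=r+P\bar x_S=P(\bar x_S-q)$. This vector vanishes on $S$ and satisfies $q\cdot\lambda_S=0$. Write $u=U+P\xi$, where $\xi$ is supported on $S$ and $U$ vanishes on $S$. Then

$$H=h_S-q\cdot U+\sum_{l\notin S}x_l. \tag{11}$$

If the populations outside $S$ are neglected, the equations become $\dot U=\lambda_S$, $\dot h=0$, $\dot\theta=\omega_S(h)$. We call this the *free motion* for $S$.

A *cycle* consists of an $N$-periodic sequence of pairs $S_m$, increasing times $T_m$ with $T_{m+N}=T_m+1$, and a continuous 1-periodic curve $\bar U$ in $\mathbb R^n$. Writing $\lambda_m,\omega_m,\bar x_m$ for the data of $S_m$, we require:

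1. $S_m$ arises from $S_{m-1}$ by replacing one species. Every species occurs, and none enters more than once per period.
2. $\bar U$ has velocity $\lambda_m$ on $[T_m,T_{m+1}]$.
3. $\bar U_l=0$ on the intervals $[T_m,T_{m+1}]$ with $l\in S_m$, and $\bar U_l<0$ at all other times.
4. The vectors $\lambda_1,\dots,\lambda_N$ have rank $N-1$.

Fix a cycle. Let $D_m=S_{m-1}\cup S_m$, and let $W_m$ be the space of vectors vanishing on $D_m$. Let $d_m$ have entries $1,-1,1$ on $D_m$ and zeros elsewhere. Among vectors supported on $D_m$, the multiples of $d_m$ are exactly those that $P$ maps into $W_m$.

Up to sign, $d_m\cdot r$ is the entry of $\lambda_{m-1}$ at the entering species, so it is nonzero by condition 3. Thus $D_m$ obeys (3), or its mirror image, with $\kappa\neq0$. Denote its scattering map by $\mathcal S_m$, and put

$$b_m=\frac{Pd_m}{d_m\cdot r}\in W_m,\qquad\text{so that}\quad q\cdot b_m=1 .$$

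For $Z$ vanishing on $S_m$, let $A_mZ=Z+\tau_m(Z)\lambda_m$, where the linear form $\tau_m$ is chosen so that $A_mZ\in W_{m+1}$.

**Lemma 4.1.** *Consider the recurrence $Z_{m+1}=A_m(Z_m+v_mb_m)$, with $Z_m\in W_m$.*

*(a) For any $N$-periodic sequence $v_m$ with zero sum over a period, it has an $N$-periodic solution.*

*(b) For any $Z_1$, the numbers $v_1,\dots,v_N$ can be chosen so that $Z_{N+1}=0$.*

*Proof.* (a) Exactly $N$ species are not present in every pair, and all $\lambda_m,b_m$ are supported on them. By condition 4, the $\lambda_m$ span the hyperplane orthogonal to $q$ in this coordinate subspace. That hyperplane contains $\sum v_mb_m$. Hence $\sum(t_m\lambda_m+v_mb_m)=0$ for some numbers $t_m$. The partial sums give a periodic sequence. Each of its coordinates is constant while the corresponding species is present, and we normalize that constant to zero.

(b) It suffices to show that the vectors $Z_{N+1}$ reachable from $Z_1=0$ fill $W_{N+1}$. Suppose that a linear form annihilates them. Pulling it back by $A_N,\dots,A_0$ gives forms $Z\mapsto p_m\cdot Z$ on the vectors vanishing on $S_m$. They satisfy $p_m\cdot\lambda_m=0$. For $1\le m\le N$, the difference $p_m-p_{m-1}$ is supported on $D_m$, and $p_m\cdot b_m=p_{m-1}\cdot b_m=0$.

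Adding a vector supported on $S_m$, we arrange that $Pp_m$ vanishes on $S_m$. Then $p_m\cdot r=p_m\cdot\lambda_m=0$. The conditions involving $b_m$ now say that both $Pp_m$ and $Pp_{m-1}$ vanish on $D_m$. Hence $p_m-p_{m-1}$ is a multiple of $d_m$, and this multiple is zero because $d_m\cdot r\ne0$.

So all $p_m$ equal one vector $p$, and $Pp$ vanishes on every $D_m$. Therefore $p=0$. ∎

Next we choose reference energies. Write $\mathcal S_m(h,\theta)=(F_m(h,\theta),\theta')$, and first take $h_m^*$ to correspond to one common large action. By Corollary 3.3, $F_m(h^*_{m-1},\cdot)$ takes values on both sides of $h_m^*$. This persists under small changes of the periodic sequence $h^*_m$. By the theorems of Sard and Fubini, we can therefore choose $h_m^*$ and $\theta_m^*$ with

$$F_m(h_{m-1}^*,\theta_m^*)=h_m^*,\qquad \partial_\theta F_m(h_{m-1}^*,\theta_m^*)\ne0,\qquad \omega_m'(h_m^*)\ne0. \tag{12}$$

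Let $Z_m^*$ be given by Lemma 4.1(a) for $v_m=h_m^*-h_{m-1}^*$. Define $\Lambda$ by

$$E=h_{m-1}^*-q\cdot\big(\Lambda\bar U(T_m)+Z_m^*\big).$$

The right side does not depend on $m$, and $\Lambda\asymp E$ for large $E$.

Let $l$ be the species entering at $T_m$. In the coordinates of $S_{m-1}$, define a section $\Pi_m$ of the level $H=E$ by

$$U_l=\Lambda\bar U_l\big(\tfrac12(T_{m-1}+T_m)\big).$$

From a point of $\Pi_m$, follow the free motion until $U_l=0$. Write the resulting vector as $\Lambda\bar U(T_m)+Z_m^*+Z$, and the resulting angle as $\theta$. For small $Z\in W_m$, the pair $(Z,\theta)$ is a chart on $\Pi_m$. By (11), the energy of the pair is $h_{m-1}^*+q\cdot Z$, up to an exponentially small error.

**Lemma 4.2.** *On a neighbourhood of $(0,\theta_m^*)$ independent of $\Lambda$, the flow maps $\Pi_m$ to $\Pi_{m+1}$ in time $O(\Lambda)$. Up to an error $O(e^{-c\Lambda})$ in $C^1$, this map is*

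$$Z^+=A_m(Z+vb_m),$$
$$\theta^+=\theta'+\omega_m(h')\Big[\Lambda(T_{m+1}-T_m)+\tau_m\big(Z_m^*+Z+(h'-h)b_m\big)\Big],$$

*where $h=h_{m-1}^*+q\cdot Z$, $(h',\theta')=\mathcal S_m(h,\theta)$, and $v=(h'-h)-(h_m^*-h_{m-1}^*)$.*

*Proof.* Delete from (2) the terms containing $x_l$ with $l\notin D_m$. The three remaining populations obey (3) or its mirror image, with $L=d_m\cdot u$. By Lemma 3.1, the orbit approaches a free motion for $S_{m-1}$ in the past, and one for $S_m$ in the future. The convergence is exponential, together with derivatives.

When $L=0$, these free motions have data $(U,h,\theta)$ and $(U',h',\theta')$, where $U,U'\in W_m$ and $(h',\theta')=\mathcal S_m(h,\theta)$. The vector $\dot u-r$ is always a combination of the columns of $P$ indexed by $D_m$, and hence so is $U'-U$. Thus $U'-U$ is a multiple of $b_m$.

The truncated system conserves $\sum_{l\in D_m}x_l-q\cdot u$. By (11), $h'-q\cdot U'=h-q\cdot U$, so $U'=U+(h'-h)b_m$. The free motion for $S_m$ now gives the stated formulas. The errors are exponentially small, since both sections lie at $|L|\asymp\Lambda$.

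With a suitable origin of time, $u(t)=\Lambda\bar U(t/\Lambda)+O(1)$ along this passage. By condition 3, the deleted terms and their derivatives are $O(e^{-c\Lambda})$ near it. By Lemma 3.1, the first and second derivatives of the truncated flow, between any two times of the passage, are bounded by a power of $\Lambda$. Variation of constants shows that restoring the deleted terms changes the map by $O(e^{-c\Lambda})$ in $C^1$, after decreasing $c$. ∎

**Theorem 4.3.** *If system (2) has a cycle, then $h_{\rm top}(E)\ge c\,(\log E)/E$ for all sufficiently large $E$.*

*Proof.* By (12), we can choose short closed intervals $J_m$ around $\theta_m^*$, and $\varepsilon>0$, with two properties:

- For $|Z|\le\varepsilon$ and $\theta\in J_m$, both $\partial_\theta F_m$ and $\omega_m'(h')$ are bounded away from zero.
- For $|Z|\le\varepsilon$, the values of $v$ at the two ends of $J_m$ lie on opposite sides of $[-\varepsilon,\varepsilon]$.

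Call a graph $Z=\zeta(\theta)$ over $J_m$ *admissible* if $|\zeta|\le\varepsilon$ and $|\zeta'|\le\Lambda^{-1/2}$. Along such a graph, Lemma 4.2 gives

$$|dv/d\theta|\asymp1,\qquad |dZ^+/d\theta|=O(1),\qquad |d\theta^+/d\theta|\asymp\Lambda .$$

Fix a small tolerance $\varepsilon_2>0$. For any $|v_0|\le\varepsilon/2$ and large $\Lambda$, the graph contains at least $c\Lambda$ disjoint arcs on which $|v-v_0|\le\varepsilon_2$, each mapped onto a graph over $J_{m+1}$ (modulo $2\pi$) of slope $O(1/\Lambda)$. These arcs are at least $c/\Lambda$ apart.

By Lemma 4.1(b), there is $C_0\ge1$ such that any $Z\in W_1$ can be steered to zero in $N$ steps, with all $v_m$ and all intermediate states bounded by $C_0|Z|$. Put $\varepsilon_1=\varepsilon/(2C_0)$, and take an admissible graph in $\Pi_1$ with $|\zeta|\le\varepsilon_1$. Compute $v_1,\dots,v_N$ for one of its points, and use them successively as $v_0$.

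The accumulated error is $O(\varepsilon_2+\Lambda^{-1/2})$, which is less than $\varepsilon_1$ if $\varepsilon_2$ is small and $\Lambda$ is large. So all intermediate graphs are admissible, and the final ones again satisfy $|\zeta|\le\varepsilon_1$.

The construction can thus be repeated indefinitely. It produces at least $(c\Lambda)^s$ orbits that remain in the boxes $\{|Z|\le\varepsilon,\ \theta\in J_m\}$ and are $c/\Lambda$-separated within $s$ passages. On the compact set of points that remain in these boxes, the passage map therefore has entropy at least $\log(c\Lambda)$. Each passage takes time $O(\Lambda)$, so Abramov's formula and the variational principle give the bound. ∎

## 5 Chaos and non-integrability

Since $P$ is invertible, the linear relations among the $\lambda_m$ are described by

$$\sum t_m\lambda_m=0\iff\sum t_m\bar x_m=q\sum t_m . \tag{13}$$

Given a sequence of pairs satisfying condition 1 and a positive solution of (13) with sum 1, we take $T_{m+1}-T_m=t_m$. This determines $\bar U$, and only conditions 3 and 4 remain to be checked.

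**Proposition 5.1.** *Let $n\ge4$. A cycle exists in each of the following cases:*

*(a) $r_2>0$ or $r_{n-1}<0$;*

*(b) $n=4$ and $r_2<0<r_3$;*

*(c) $q$ is sufficiently close to $(1,\dots,1)$.*

*Proof.* (a) By mirror symmetry, assume $r_2>0$. Put $Q=-r_1=q_2+\dots+q_n$, and take the pairs $\{1,j\}$ for $j=n,n-1,\dots,2$. Up to scale, the only solution of (13) is $t_j=q_j/Q$. Its first component holds because $q\cdot r=0$.

While $j$ is present, the slope of $\bar U_l$, for $l\neq1,j$, is $r_l-r_j+Q\operatorname{sgn}(j-l)$. After $l$ leaves, $j$ runs through $l-1,\dots,2,n,\dots,l+1$. The slope increases strictly at every change; at the change from $2$ to $n$ it increases by $q_2+q_n$. So $\bar U_l$ is convex and not affine between its two zeros, and is negative there.

(b) Take the pairs $\{1,4\},\{1,3\},\{2,3\},\{2,4\}$. Their vectors $\lambda$ are

$$(0,-q_3,q_2,0),\quad(0,q_4,0,-q_2),\quad(-q_4,0,0,q_1),\quad(q_3,0,-q_1,0).$$

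Up to scale, $\bar U$ is the quadrilateral through the vertices $-e_l/q_l$, in the order $l=3,2,4,1$. These vertices are affinely independent, so conditions 3 and 4 hold.

(c) The rank in condition 4 never exceeds $N-1$, and condition 3 amounts to finitely many strict inequalities. Hence cycles persist under small changes of $q$, and it suffices to treat $q=(1,\dots,1)$.

Let $n=2p$. Number the predators by $\alpha=p+1-i$ and the prey by $\beta=j-p$, so that $r_i=-(2\alpha-1)$ and $r_j=2\beta-1$. For $\varphi\in[0,1]$, define the current pair at $\sigma\in\mathbb R/p^2\mathbb Z$, and the time, by

$$(\alpha-1)^2<\sigma<\alpha^2,\qquad(\beta-1)^2<\varphi-\sigma<\beta^2\pmod{p^2},$$
$$dt=\frac{d\sigma}{(2\alpha-1)(2\beta-1)} .$$

Then $\sum t_m\bar x_m=q$. The total time $T(\varphi)$ is affine on $[0,1]$. Chebyshev's inequality for oppositely monotone functions gives $T(0)<1$. Also $T(1)>1$, because the pair $\alpha=\beta=1$ alone then takes time 1. Choose $\varphi\in(0,1)$ with $T(\varphi)=1$. Then (13) and condition 1 hold.

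A solution of (13) with zero sum preserves the $\sigma$-length of the interval of each species. It is therefore a variation of $\varphi$, and it vanishes because $T'\ne0$. This proves condition 4.

For condition 3, fix a predator $\gamma$. The slope of $\bar U_\gamma$ is

$$2(\alpha-\gamma)-(2\beta-1)\operatorname{sgn}(\alpha-\gamma).$$

Let $f(\gamma)$ be the value of $\bar U_\gamma$ at $\sigma=0$, so that $f(1)=f(p)=0$. The difference $\bar U_{\gamma+1}-\bar U_\gamma$ has slope $-2+\bar x_\gamma+\bar x_{\gamma+1}$ and vanishes at $\sigma=\gamma^2$. Integrating from $\sigma=0$, where $t=0$, gives

$$f(\gamma+1)-f(\gamma)=2\,t|_{\sigma=\gamma^2}-1 .$$

Thus $f$ is strictly convex, and $f(\gamma)<0$ for $1<\gamma<p$.

On $[\gamma^2,p^2]$ the slope of $\bar U_\gamma$ increases, and it is nonconstant when $\gamma=1$. So $\bar U_\gamma<0$ inside this interval. For $\gamma\ge2$, the slope is $3-2\gamma<0$ on $(0,\varphi)$. It is positive on $(\varphi,(\gamma-1)^2)$, because there $\alpha^2+\beta^2>p^2$ and so $\alpha+\beta\ge p+1$. Hence $\bar U_\gamma<0$ on $(0,(\gamma-1)^2)$ as well. The prey follow by the mirror symmetry $\sigma\mapsto\varphi-\sigma$. ∎

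For $n=4$, cases (a) and (b) cover all parameters with $r_2r_3\ne0$. The case $r_2=0$ is treated in the appendix, and $r_3=0$ is its mirror image. With Theorem 4.3, this proves our main result.

**Theorem 5.2.** *Let $a_i>0$ and $k_i<0$ for all $i$.*

*(i) If $n=4$, then $h_{\rm top}(E)\ge c/E$ for all sufficiently large $E$. If also $r_2r_3\ne0$, then $h_{\rm top}(E)\ge c\,(\log E)/E$.*

*(ii) If $n\ge6$ is even, then $h_{\rm top}(E)\ge c\,(\log E)/E$ for all sufficiently large $E$, provided that $r_2>0$, or $r_{n-1}<0$, or $k$ is sufficiently close to $(-1,\dots,-1)$.*

*The corresponding statements for $a_i<0$, $k_i>0$ follow by reversing time.*

We now use Katok's theorem in its version for flows [11, 12]: a smooth flow without fixed points on a closed three-manifold, with positive topological entropy, has a hyperbolic periodic orbit with a transverse homoclinic orbit, and hence a horseshoe.

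**Corollary 5.3.** *Let $n=4$ and $a_i>0$. System (1) has a horseshoe if and only if all $k_i<0$. In that case every sufficiently high energy level contains one, and every real-analytic first integral on the positive orthant is functionally dependent on $H$.*

*In particular, for $k_1k_2k_3k_4\ne0$, the system is Liouville integrable with real-analytic integrals if and only if some $k_i>0$.*

*Proof.* The statements about horseshoes follow from Proposition 2.1, Theorem 5.2 and Katok's theorem.

For the integrals we use the classical argument of Moser [13]. An integral $F$ is constant on the unstable manifold of the hyperbolic orbit. By the inclination lemma, this manifold accumulates on itself, and it meets every member of an open family of short transverse analytic arcs infinitely often. So $F$ is constant on an open subset of the energy level, and hence on the whole connected level. As this holds for all large $E$, we have $dF\wedge dH=0$ on an open set, and therefore everywhere. The last assertion now follows from Proposition 2.1. ∎

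**Example 5.4.** The systems with $k=(-1,-2,-1,-1)$, $(-1,-2,-1,-2)$ and $(-1,-4,-2,-3)$ appear regular at $E=6$ in [3]. All three have horseshoes at high energy, and none has a second analytic integral. The case $k=(-2,-2,-2,2)$, and the other mixed-sign cases listed there, are integrable by Proposition 2.1.

## 6 Conclusions

The conjecture of [3] holds for all the parameters it concerns. For $n=4$, $a_i>0$ and nonzero $k_i$, the sufficient conditions of [3–5] are replaced by an exact criterion for real-analytic integrability. The integrals supplied by Proposition 2.1 are not explicit, in contrast to those of [3, 4].

For $n\ge6$ the result is partial. Theorem 4.3 reduces chaos to the existence of a cycle, but cycles have been constructed only on the open sets of Proposition 5.1. Low energies, odd dimensions and coefficients $a_i$ of mixed signs are not treated here.

## A The case $n=4$, $r_2=0$

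Put $Q=-r_1$, $\nu=Q/r_3$ and $\mu=r_4/Q$. We have

$$Q-r_3=q_4,\qquad r_4-Q=q_3,\qquad Q+r_3-r_4=q_2,$$

so $\nu,\mu>1$. We prove that $h_{\rm top}(E)\ge c/E$ for large $E$.

### A.1 The limit map

On $H=E$, put $y_l=-u_l/E$, $y_0=\sum x_l/E$, $X_0=t/E$ and $X_l=E^{-1}\int x_l\,dt$. Then $y_0+q\cdot y=1$, and

$$dy_l=-r_l\,dX_0-\sum_{j=1}^4P_{lj}\,dX_j,\qquad dy_0=\sum_{j=1}^4r_j\,dX_j .$$

With $X_0+\dots+X_4$ as time, all these functions are uniformly Lipschitz. Every limit as $E\to\infty$ satisfies the same equations. In the limit, for $0\le l\le4$, we have $y_l\ge0$, and $X_l$ is nondecreasing and is constant while $y_l>0$.

Say that $j$ *beats* $l$ if an increase of $X_l$ decreases $y_j$. Suppose that, among the indices with $y_l=0$, one index $j$ beats all the others. Then only $X_j$ can increase for a while, since otherwise $y_j$ would become negative.

Start from $y_0=y_1=0$, with $(y_2,y_3,y_4)=(A,B,C)$ in the open triangle

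$$\Delta=\{A,B,C>0:\ q_2A+q_3B+q_4C=1\}.$$

The preceding rule determines the motion uniquely. First $X_0$ increases, until $y_3$ or $y_4$ vanishes. Then $y_0$ becomes positive, and the smallest $j\geq1$ with $y_j=0$ takes over, repeatedly, down to $j=1$. Finally $X_1$ increases until $y_0=0$. This defines a continuous map $f:\Delta\to\Delta$.

Now take the section where $y_1$ equals a small constant, crossed while $X_0$ increases, and identify it with $\Delta$ by the limit motion. By uniqueness and the Arzelà–Ascoli theorem, the return maps $f_E$ of the true flow converge to $f$ uniformly on any given compact subset of $\Delta$. The return times are $O(E)$.

Label the pieces of $f$ by the indices visited between 0 and 1, and put $d=B/r_3-C/r_4$. Following the motion gives:

| Piece | Domain | Map |
|---|---|---|
| [3] | $d\le0,\ A\ge\nu B$ | $B'=B,\ \ C'=C+q_2B/r_3$ |
| [4] | $C/\mu\le\min(A,r_3d)$ | $C'=C,\ \ B'=B-q_2C/r_4$ |
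| [43] | $0\le r_3d\le C/\mu\le A$ | $B'=B-q_2r_3d/Q,\ \ d'=d-q_2B'/(r_3r_4)$ |
| [32] | $d\le0,\ A\le\nu B$ | $A'=A/\nu,\ \ B'=\nu B-(1-1/\nu)A$ |
| [42] | $A\le\min(C/\mu,r_3d)$ | $A'=\mu A,\ \ C'=C/\mu+(\mu-1)A$ |

The orbits that we use run along the edges $A=0$, $C=0$ and $B=0$ in turn. Define their *amplitude* as $B/\sqrt{r_3}$ in piece [3], and as $C/\sqrt{r_4}$ in piece [4].

### A.2 The corner $B=C=0$

Near this corner, $f$ acts on $(B,C)$ by the linear maps [4], [43] and [3]. They have determinant 1 and form a homogeneous homeomorphism of the quadrant. In [4] and [43], $B$ does not increase, $C$ does not decrease, and $d$ drops by at least $cC$. So every orbit passes from [4] to [3].

In piece [4], the phase $\vartheta=r_4B/(q_2C)$ drops by one at each step. By homogeneity, the corner multiplies the amplitude by a positive, continuous, 1-periodic function $\chi(\vartheta)$.

On either edge, the orbits of amplitude at most $R$ have a fundamental domain of area $q_2R^2/2$. Area preservation gives $\int_0^1\chi^{-2}\,d\vartheta=1$. Hence either $\chi\equiv1$, or $\chi$ takes values on both sides of 1.

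### A.3 The edge $A=0$

Let $(0,B_*,C_*)$ be the point of this edge with $d=0$. As $B$ runs over $[B_*,\nu B_*]$ on the edge, $C$ runs from $C_*$ to $C_*/\mu$. Consider points with $A$ small and $B$ in a compact subinterval of $(B_*,\nu B_*)$. Such a point comes from piece [3] through [32], and proceeds through [42] to piece [4].

The quantity $\tilde B=B-A/(\nu+1)$ is multiplied by $\nu$ under [32], and $\tilde C=C-\mu A/(\mu+1)$ is divided by $\mu$ under [42]. The formula for [32] increases $B$ exactly when $A<\nu B$, and that for [42] decreases $C$ exactly when $A<C/\mu$. So the incoming and outgoing amplitudes are given by

$$\sqrt{r_3}\,R_{\rm in}=\min_{m\ge0}\Big(\nu^{-m}\tilde B+\frac{\nu^mA}{\nu+1}\Big),\qquad
\sqrt{r_4}\,R_{\rm out}=\min_{m\ge0}\Big(\mu^{-m}\tilde C+\frac{\mu^{m+1}A}{\mu+1}\Big).$$

By Dirichlet's approximation theorem, we may let $\rho\to0$ along a sequence for which $\log\rho\to0$ modulo both $\log\nu$ and $\log\mu$. Put $A=\rho^2\hat A$. Then $R_{\rm in}/\rho$ and $R_{\rm out}/\rho$ converge locally uniformly to continuous functions of $(\hat A,B)$ that increase strictly with $\hat A$. These limits equal 1 on the graphs of

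$$\psi_{\rm in}=(\nu+1)\max_{m\in\mathbb Z}\nu^m(\sqrt{r_3}-\nu^mB),\qquad
\psi_{\rm out}=(1+\mu^{-1})\max_{m\in\mathbb Z}\mu^m(\sqrt{r_4}-\mu^mC).$$

Across $[B_*,\nu B_*]$, the first function is divided by $\nu$ and the second is multiplied by $\mu$. So they are different.

They nevertheless have the same integral. Each integral is unchanged when the fundamental interval is moved, so it can be computed where $m=0$ gives the maximum:

$$\int\psi_{\rm in}\,dB=\frac{(\nu-1)r_3}{2}=\frac{q_4}{2},\qquad
\int\psi_{\rm out}\,dB=\frac{q_4}{q_3}\cdot\frac{(1-\mu^{-1})r_4}{2}=\frac{q_4}{2}.$$

Hence there are $B_\pm\in(B_*,\nu B_*)$ with $\pm(\psi_{\rm in}-\psi_{\rm out})(B_\pm)>0$.

Let $\mathcal D$ be the box where $\tilde B$ lies between $B_-$ and $B_+$ and $|R_{\rm in}/\rho-1|\le\varepsilon$. For any sufficiently small fixed $\varepsilon$, and all small $\rho$ in our sequence,

$$\pm(R_{\rm out}/\rho-1)>\varepsilon\quad\text{on the side }\tilde B=B_\pm. \tag{14}$$

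### A.4 Stretching

Follow the orbit of $z\in\mathcal D$ once around the boundary, and define:

- $\vartheta(z)=m+r_4B/(q_2C)$, evaluated at any iterate $f^m(z)$ in piece [4];
- $R'(z)=\chi(\vartheta(z))R_{\rm out}(z)$, the amplitude along the edge $B=0$;
- $\mathcal N(z)=m-\log_\nu\tilde B$, evaluated at any iterate $f^m(z)$ in piece [32] on the return.

These functions are well defined and continuous. Counting steps along the edges gives

$$\vartheta=\frac{\sqrt{r_4}}{q_2q_3R_{\rm out}}+O(|\log\rho|),\qquad
\mathcal N=\vartheta+\frac{\sqrt{r_3}}{q_2q_4R'}+O(|\log\rho|). \tag{15}$$

Call a path in $\mathcal D$ *crossing* if it joins the sides $\tilde B=B_\pm$. We claim that every crossing path has a subpath on which $|R'/\rho-1|\le\varepsilon/2$ and $\mathcal N$ varies by at least $c/\rho$.

If $\chi\equiv1$, use (14) to take a subpath on which $R_{\rm out}/\rho$ traverses $[1-\varepsilon/2,1+\varepsilon/2]$, and apply (15).

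Otherwise, choose $\varepsilon$ so small that $\min\chi<1-\varepsilon$ and $\max\chi>1+\varepsilon$. On a subpath where $R_{\rm out}/\rho$ traverses $[1-\varepsilon/4,1+\varepsilon/4]$, the phase $\vartheta$ varies by at least $c/\rho$. Restrict to a part on which its range has length exactly 1. This part contains a subpath on which $R'/\rho$ traverses $[1-\varepsilon/2,1+\varepsilon/2]$. Now (15) proves the claim.

For an integer $m$, the point $f^m(z)$ has $\tilde B=\nu^{m-\mathcal N(z)}$ and $R_{\rm in}=R'(z)$, as long as this value of $\tilde B$ lies in a fixed compact subinterval of $(B_*,\nu B_*)$. Fix $\rho$ small. By the claim, every crossing path contains two subpaths with the following properties:

- The values of $\mathcal N$ on one differ by at least 1 from those on the other.
- Each is mapped by some iterate $f^m$ to a path with $|R_{\rm in}/\rho-1|\le\varepsilon/2$ that extends a fixed distance beyond both sides of $\mathcal D$.

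The exponents $m$ are bounded, and the two subpaths are a uniformly positive distance apart, since $\mathcal N$ is uniformly continuous on $\mathcal D$. All the iterates involved lie in a compact subset of $\Delta$. So, for large $E$, each subpath contains a piece that $f_E^m$ maps onto a crossing path.

Repeating this $s$ times gives $2^s$ uniformly separated orbit segments of $f_E$, of length $O(s)$, with constants independent of $E$. Since the return times are $O(E)$, we obtain $h_{\rm top}(E)\ge c/E$. ∎
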